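\documentclass[12pt]{article}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\newcommand{\Cs}{{\rm Cs}}
\newcommand{\Sn}{{\rm Sn}}
\newcommand{\Cycl}{{\rm Cycl}}

\title{{\sc A short proof of the generalized Hopf bifurcation theorems via the inverse integrating factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \vspace{-1.0cm}

\begin{abstract}
Garc\'{\i}a, Giacomini and Grau showed that the vanishing multiplicity of an inverse integrating factor controls the number of limit cycles born at a focus of an analytic planar system, when the focus is non-degenerate, degenerate without characteristic directions, or nilpotent. We prove their theorems in full by one elementary argument which covers the three cases. All the lower bounds come from a single construction. We bend orbits of the unperturbed system into closed curves, and we show that an inequality for a polynomial in one variable fixes the direction in which the perturbed flow crosses them. No Liapunov constant is computed, and neither the hyperbolicity of the cycles nor the stability of the perturbed singular point has to be studied.
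\end{abstract}
{\small{\noindent 2020 {\it AMS Subject Classification:} 37G15, 37G10, 34C07}}

\section{Introduction and statement of the results \label{sect1}}

Let $\mathcal{X}_0=P\,\partial_x+Q\,\partial_y$ be the vector field of a real analytic system
\begin{equation} \label{eq1}
\dot x=P(x,y), \qquad \dot y=Q(x,y),
\end{equation}
for which the origin $p_0$ is an isolated {\em monodromic} singular point, that is, a center or a focus. A {\em perturbation} of (\ref{eq1}) is a family
\begin{equation} \label{eq2}
\mathcal{X}_\varepsilon=\big(P+\bar P(x,y,\varepsilon)\big)\,\partial_x+\big(Q+\bar Q(x,y,\varepsilon)\big)\,\partial_y ,
\end{equation}
where $\bar P$ and $\bar Q$ are analytic near the origin of $\mathbb{R}^2\times\mathbb{R}^p$ and vanish for $\varepsilon=0$. The {\em cyclicity} $\Cycl(\mathcal{X}_\varepsilon,p_0)$ is the supremum, over all perturbations, of the number of limit cycles which shrink to $p_0$ as $\varepsilon\to0$. Our upper bounds will count all the periodic orbits in a neighborhood of $p_0$ independent of $\varepsilon$. Our lower bounds will be attained by one-parameter families, for every small $\varepsilon\neq0$.

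For the singular points treated here, polar or generalized polar coordinates turn (\ref{eq1}) into an equation over a cylinder,
\begin{equation} \label{eq3}
\frac{dr}{d\theta}=\mathcal{F}(r,\theta),
\end{equation}
with $\mathcal{F}$ analytic for small $|r|$, $T$--periodic in $\theta$, and zero on $r=0$. An {\em inverse integrating factor} of (\ref{eq3}) is a $\mathcal{C}^1$ function $V(r,\theta)$, $T$--periodic in $\theta$ and not locally null, such that
\[ V_\theta+\mathcal{F}\,V_r=\mathcal{F}_r\,V . \]
We only need $V$ to be defined for small $r>0$. We assume that it has a Laurent expansion
\begin{equation} \label{eqV}
V(r,\theta)=v_m(\theta)\,r^m+\mathcal{O}(r^{m+1}), \qquad v_m\not\equiv0, \quad m\in\mathbb{Z}.
\end{equation}
When $m\geq1$, this exponent is called the {\em vanishing multiplicity} of $V$ on $r=0$. At a focus a smooth $V$ of this kind always exists \cite{EncPer}, although we do not use this fact.

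The relation between $m$ and the cyclicity was found by Garc\'{\i}a, Giacomini and Grau \cite{GGG11}. Their two main theorems are Theorems \ref{thdeg} and \ref{thnil} below; see \cite{survey} for a survey and \cite{GLM} for applications. In \cite{GGG11} the two theorems are proved separately, and each lower bound takes two stages. First, hyperbolic cycles are produced by controlling the Taylor coefficients of the displacement function, by analogy with a computation in \cite[Ch.~IX]{Andronov}. Then terms of lower order are added, each of which reverses the stability of the origin. These terms can make the equation over the cylinder singular at $r=0$.

Parts of the theorems have been revisited since. Garc\'{\i}a and Gin\'e \cite{GaGi24, GaGi26} extended the link between $m$ and the Poincar\'e map to singular points with characteristic directions. Han and Romanovski \cite{HanRom} bounded the number of cycles in families which keep a nilpotent point monodromic. They also allowed lower order terms for Li\'enard families which are symmetric or have Andreev number $2$. We know of no proof of the general lower bound other than that of \cite{GGG11}.

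The aim of this paper is to give a shorter proof, which treats all the cases together. Its main new point is Lemma \ref{lemlow}, which replaces both stages of both lower bounds. An arc of the spiral which makes one turn fails to close by an amount comparable to $r^m$. We close it by spreading this gap along the turn with a suitable weight. The side to which the perturbed flow crosses the resulting curve can then be read from an inequality in the variable $x$ alone. The curves avoid $r=0$, so the singularity of the perturbed equation plays no role.

The other ingredients are known. The perturbation is the one used in \cite{GGG11} for nilpotent points, and choosing its coefficients with alternating signs is classical \cite{Andronov}. So is trapping a cycle between transversal curves; see \cite{GasGG} for a construction of such curves near a given cycle. Identity (\ref{eqvpi}) comes from \cite{GGG10}, and the constant which we obtain by integrating it appears, in another form, in \cite{GaGi24}. The upper bound is the usual count of zeros of the displacement function, as in \cite{GGG11, HanRom}. We prove everything we use, except for basic facts on differential equations and Andreev's theorem, which is needed to state Theorem \ref{thnil}.

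The two subsections below contain the statements. Section \ref{sect2} gives two lemmas on equations over a cylinder, and Section \ref{sect3} gives the proofs of the theorems.

\subsection{A focus without characteristic directions \label{sect11}}

Let $d\geq1$ be odd and consider
\begin{equation} \label{eqdeg}
\dot x=p_d(x,y)+\mathcal{O}(\|(x,y)\|^{d+1}), \qquad \dot y=q_d(x,y)+\mathcal{O}(\|(x,y)\|^{d+1}),
\end{equation}
with $p_d$ and $q_d$ homogeneous of degree $d$. The origin has {\em no characteristic directions} if $xq_d-yp_d$ has no real linear factor, that is, if it vanishes only at $p_0$. The case $d=1$ is the non-degenerate one. Equation (\ref{eq3}) is obtained by putting $x=r\cos\theta$, $y=r\sin\theta$. We write $\Cycl(\mathcal{X}^{[d]}_\varepsilon,p_0)$ for the cyclicity when only perturbations with $\bar P,\bar Q=\mathcal{O}(\|(x,y)\|^d)$ are allowed.

\begin{theorem} \label{thdeg} {\sc \cite{GGG11}} \
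Suppose that the origin of {\rm (\ref{eqdeg})} has no characteristic directions and that {\rm (\ref{eq3})} has an inverse integrating factor of the form {\rm (\ref{eqV})}.
\begin{itemize}
\item[{\rm (i)}] If $m\leq0$ or $m$ is even, then $p_0$ is a center.
\item[{\rm (ii)}] If $p_0$ is a focus, then $m$ is odd and positive, so that it is the vanishing multiplicity of $V$, and $\Cycl(\mathcal{X}_\varepsilon,p_0)\geq(m+d)/2-1$. Moreover:
\begin{itemize}
\item[{\rm (ii.1)}] if $d=1$, then $\Cycl(\mathcal{X}_\varepsilon,p_0)=(m-1)/2$;
\item[{\rm (ii.2)}] for every $d$, $\ \Cycl(\mathcal{X}^{[d]}_\varepsilon,p_0)=(m-1)/2$.
\end{itemize}
\end{itemize}
\end{theorem}

\subsection{A nilpotent focus \label{sect12}}

Now let $P_2$ and $Q_2$ be analytic and of order at least two, and consider
\begin{equation} \label{eqnil}
\dot x=y+P_2(x,y), \qquad \dot y=Q_2(x,y).
\end{equation}
Let $y=h(x)$ be the solution of $y+P_2(x,y)=0$ through the origin, and put
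\[ f(x)=Q_2(x,h(x)), \qquad \phi(x)=(\partial_xP_2+\partial_yQ_2)(x,h(x)). \]
Andreev's theorem \cite{Andreev} states that the origin, supposed isolated, is monodromic if and only if
\[ f(x)=ax^{2n-1}+\mathcal{O}(x^{2n}), \qquad \phi(x)=bx^{n-1}+\mathcal{O}(x^n), \qquad b^2+4an<0, \]
for some integer $n\geq2$, called the {\em Andreev number}. Here $a<0$, and $b$ may be zero.

Taking $y-h(x)$ as the new variable $y$ gives
\[ \dot x=y\,(1+\mathcal{O}(|x|+|y|)), \qquad \dot y=f(x)+y\,\phi(x)+\mathcal{O}(y^2). \]
The scaling $(x,y)\mapsto(\xi x,-\xi y)$, with $\xi=(-a)^{1/(2n-2)}$, then gives
\begin{equation} \label{eqnil2}
\begin{array}{l}
\dot x=-y\,(1+\mathcal{O}(|x|+|y|)), \vspace{0.1cm} \\
\dot y=x^{2n-1}+\beta x^{n-1}y+\mathcal{O}(x^{2n}+y^2),
\end{array}
\qquad \beta^2=-b^2/a<4n .
\end{equation}

Following Liapunov \cite{Liapunov}, let $(\Cs\,\theta,\Sn\,\theta)$ be the solution of $x'=-y$, $y'=x^{2n-1}$ which starts at $(1,0)$. It runs once around the oval $x^{2n}+ny^2=1$ in each period $T$. Equation (\ref{eq3}) is obtained from (\ref{eqnil2}) through the {\em generalized polar coordinates}
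\begin{equation} \label{change}
x=r\,\Cs\,\theta, \qquad y=r^n\,\Sn\,\theta ,
\end{equation}
which for $n=1$ are the usual ones. We give the monomial $x^iy^j$ the {\em weight} $i+nj$. We write $\Cycl(\mathcal{X}^{[n,2n-1]}_\varepsilon,p_0)$ for the cyclicity under those perturbations of (\ref{eqnil2}) in which all the monomials of $\bar P$ have weight at least $n$ and all those of $\bar Q$ have weight at least $2n-1$.

\begin{theorem} \label{thnil} {\sc \cite{GGG11}} \
Suppose that the origin of {\rm (\ref{eqnil})} is monodromic with Andreev number $n$ and that {\rm (\ref{eq3})} has an inverse integrating factor of the form {\rm (\ref{eqV})}.
\begin{itemize}
\item[{\rm (i)}] If $m\leq0$ or $m+n$ is odd, then $p_0$ is a center.
\item[{\rm (ii)}] If $p_0$ is a focus, then $m\geq1$ is the vanishing multiplicity of $V$, the sum $m+n$ is even, and $\Cycl(\mathcal{X}_\varepsilon,p_0)\geq(m+n)/2-1$.
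\item[{\rm (iii)}] If $p_0$ is a focus, then $\Cycl(\mathcal{X}^{[n,2n-1]}_\varepsilon,p_0)=\lfloor(m-1)/2\rfloor$.
\end{itemize}
\end{theorem}

\section{Ordinary differential equations over a cylinder \label{sect2}}

Let $\Psi(\theta;\rho)$ be the solution of (\ref{eq3}) with $\Psi(0;\rho)=\rho$, and let $\Pi(\rho)=\Psi(T;\rho)$ be the Poincar\'e map. This map is analytic near $0$ and increasing, so the closed orbits near $r=0$ correspond to its fixed points. We write $g_1\asymp g_2$ if $g_1/g_2$ stays between two positive constants for small $\rho>0$, uniformly in $\theta\in[0,T]$. Since $\Psi(\theta;0)=0$ and $\Psi_\rho>0$, we have
\begin{equation} \label{eqflow}
\Psi\asymp\rho, \qquad \Psi_\rho\asymp1 .
\end{equation}

\begin{lemma} \label{lemmult}
Suppose that {\rm (\ref{eq3})} has an inverse integrating factor of the form {\rm (\ref{eqV})} and that $\Pi$ is not the identity. Then $m\geq1$ and
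\begin{equation} \label{eqpi}
\Pi(\rho)=\rho+c_m\rho^m+\mathcal{O}(\rho^{m+1}), \qquad c_m\neq0 .
\end{equation}
\end{lemma}
{\em Proof.} As functions of $\theta$, both $V(\Psi,\theta)$ and $\Psi_\rho$ solve the linear equation $z'=\mathcal{F}_r(\Psi,\theta)\,z$. Hence
\[ V(\Psi(\theta;\rho),\theta)=V(\rho,0)\,\Psi_\rho(\theta;\rho). \]
Choosing $\theta$ with $v_m(\theta)\neq0$ and using (\ref{eqflow}), we find $|V(\rho,0)|\asymp\rho^m$. Choosing $\theta=T$, we find
\begin{equation} \label{eqvpi}
V(\Pi(\rho),0)=V(\rho,0)\,\Pi'(\rho).
\end{equation}
This says that $\int_\rho^{\Pi(\rho)}dr/V(r,0)$ has zero derivative, so it equals a constant $c$ for small $\rho>0$. By the mean value theorem, $\Pi(\rho)-\rho=c\,V(\bar\rho,0)$ for some $\bar\rho$ between $\rho$ and $\Pi(\rho)$. As $\Pi$ is not the identity, $c\neq0$, and therefore $|\Pi(\rho)-\rho|\asymp\rho^m$. Since $\Pi(\rho)-\rho$ is analytic and vanishes at $0$, the lemma follows. \bbox

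\medskip

The second lemma is the classical principle of upper and lower solutions.

\begin{lemma} \label{lemtrap}
Let $\mathcal{G}(r,\theta)$ be analytic for $0<r<r_0$ and $T$--periodic in $\theta$. Let $R_1<R_2$ be $\mathcal{C}^1$ functions from $[0,T]$ to $(0,r_0)$ with $R_i(0)=R_i(T)$. If one of the two functions $D_i=\mathcal{G}(R_i,\theta)-R_i'$ is positive and the other is negative on $[0,T]$, then $dr/d\theta=\mathcal{G}(r,\theta)$ has a limit cycle strictly between the graphs of $R_1$ and $R_2$.
\end{lemma}
{\em Proof.} Replacing $\theta$ by $T-\theta$ if necessary, assume that $D_1>0>D_2$. A solution which starts in $[R_1(0),R_2(0)]$ at $\theta=0$ then stays strictly between the two graphs for $0<\theta\leq T$. So the Poincar\'e map sends this interval into its interior, and it has a fixed point there. The map is analytic and is not the identity, so the fixed point is isolated. \bbox

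\section{Proofs of the results \label{sect3}}

We work under the following hypothesis, in which $n\geq1$ and $\delta\geq0$ are integers and $x^iy^j$ has weight $i+nj$.
\begin{itemize}
\item[(H)] The monomials of $P$ have weight at least $\delta+1$, those of $Q$ have weight at least $\delta+n$, and the part of weight $\delta+n+1$ of $xQ-nyP$ vanishes only at the origin.
\end{itemize}
System (\ref{eqdeg}) satisfies (H) with $n=1$ and $\delta=d-1$. System (\ref{eqnil2}) satisfies it with $\delta=n-1$, because $x^{2n}+\beta x^ny+ny^2$ is positive definite. We call a perturbation {\em admissible} if $\bar P$ and $\bar Q$ obey the same bounds on the weights as $P$ and $Q$. These are exactly the perturbations in Theorem \ref{thdeg}(ii.2) and Theorem \ref{thnil}(iii).

The change (\ref{change}) maps each of the half-cylinders $r>0$ and $r<0$ diffeomorphically onto the punctured plane, and it maps $(\rho,0)$ to the point $(\rho,0)$ of the $x$--axis. By (H),
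\begin{equation} \label{eqpolar}
\dot r=\frac{x^{2n-1}P+yQ}{r^{2n-1}}=r^{\delta+1}A(r,\theta), \qquad
\dot\theta=\frac{xQ-nyP}{r^{n+1}}=r^{\delta}B(r,\theta),
\end{equation}
where $A$ and $B$ are analytic and $B$ does not vanish for small $|r|$. Thus (\ref{eq3}) holds with $\mathcal{F}=rA/B$. The origin is a center if $\Pi$ is the identity, and a focus otherwise.

\begin{lemma} \label{lemup}
Assume {\rm (H)} and {\rm (\ref{eqpi})}. Then $m+\delta$ is odd. Moreover, every admissible perturbation has at most $\lfloor(m-1)/2\rfloor$ periodic orbits in some fixed neighborhood of $p_0$, for all small $\|\varepsilon\|$.
\end{lemma}
{\em Proof.} The orbit through $(\rho,0)$ spirals outwards, as time increases, if and only if $\dot\theta$ and $(\Pi(\rho)-\rho)/\rho$ have the same sign. This means that $c_mB\rho^{m+\delta-1}>0$. Both half-cylinders describe the same focus, so this condition does not depend on the sign of $\rho$. Hence $m+\delta-1$ is even.

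For an admissible perturbation, (\ref{eqpolar}) holds with $A$ and $B$ analytic also in $\varepsilon$. So the Poincar\'e map $\Pi(\rho;\varepsilon)$ is analytic. Choose $\rho_0>0$ such that, for small $\|\varepsilon\|$, the function $B$ does not vanish for $|r|<\rho_0$ and $\partial_\rho^m(\Pi(\rho;\varepsilon)-\rho)$ does not vanish for $|\rho|<\rho_0$. By Rolle's theorem there are at most $m$ fixed points in $(-\rho_0,\rho_0)$, and one of them is $0$.

A periodic orbit in the region $x^{2n}+ny^2<\rho_0^{2n}$ avoids the singular point $p_0$, so it appears on both half-cylinders. Since $\dot\theta\neq0$ along it, it gives one positive and one negative fixed point. Different orbits give different fixed points. If there are $N$ such orbits, then $2N+1\leq m$. \bbox

\medskip

We now perturb along the Euler field $E=x\,\partial_x+ny\,\partial_y=r\,\partial_r$.

\begin{lemma} \label{lemlow}
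Assume {\rm (H)} and {\rm (\ref{eqpi})}, and put $L=(m+\delta-1)/2$. For each integer $J$ with $0\leq J\leq L$ there are real numbers $b_J,\dots,b_{L-1}$ such that
\begin{equation} \label{eqpert}
\mathcal{X}_\varepsilon=\mathcal{X}_0+\Big(\sum_{j=J}^{L-1}b_j\,\varepsilon^{2(L-j)}x^{2j}\Big)E
\end{equation}
has, for every small $\varepsilon\neq0$, at least $L-J$ limit cycles, on which $r=\mathcal{O}(|\varepsilon|)$.
\end{lemma}
{\em Proof.} Put $\ell(\rho)=\log(\Pi(\rho)/\rho)$. By (\ref{eqpi}), $|\ell|\asymp\rho^{m-1}$; in particular $\ell$ is bounded. Reversing time changes the sign of $B$ but not $\Pi$, so we may assume that $\ell B>0$ for small $\rho>0$. For a polynomial $K(x)$, the field $\mathcal{X}_0+K(x)E$ has the same $\dot\theta$ as $\mathcal{X}_0$. Its orbits in $r>0$ therefore satisfy
\begin{equation} \label{eqG}
\frac{dr}{d\theta}=\mathcal{G}(r,\theta):=\mathcal{F}(r,\theta)+\frac{r^{1-\delta}}{B(r,\theta)}\,K(r\,\Cs\,\theta).
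\end{equation}

{\em Step 1: closing an orbit.} Let $\sigma=\pm1$ and $I=\int_0^T\Cs^{2L}\theta\,d\theta>0$. The weight
\[ w(\theta)=\frac{\sigma}{T}+(1-\sigma)\,\frac{\Cs^{2L}\theta}{I} \]
has integral $1$ over $[0,T]$, and it has the sign $\sigma$ at the zeros of $\Cs\,\theta$ when $L\geq1$. For small $\rho>0$ and $\theta\in[0,T]$ define
\[ u(\theta)=\rho\,\exp\Big(\ell(\rho)\int_\theta^Tw\Big), \qquad R(\theta)=R_{\sigma,\rho}(\theta)=\Psi(\theta;u(\theta)). \]
Since $u(0)=\Pi(\rho)$ and $u(T)=\rho$, we have $R(0)=R(T)=\Pi(\rho)$. Moreover $u\asymp\rho$, and so $R\asymp\rho$ by (\ref{eqflow}). Differentiating gives $R'=\mathcal{F}(R,\theta)-\ell\,w\,u\,\Psi_\rho$. Hence, with $x=R\,\Cs\,\theta$,
\[ D:=\mathcal{G}(R,\theta)-R'=\frac{R^{1-\delta}}{B}\,\big(K(x)+Mw\big), \]
where
\[ M=\ell\,B\,u\,\Psi_\rho\,R^{\delta-1}\asymp\rho^{m+\delta-1}=\rho^{2L}. \]
By the definition of $w$,
\[ \sigma\,\big(K(x)+Mw\big)=\sigma K(x)+\frac{M}{T}-(1-\sigma)\,\frac{M}{IR^{2L}}\,x^{2L}. \]
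Neither $R$ nor $M$ depends on $K$. Fix $C>1$ such that, for both values of $\sigma$ and all small $\rho>0$,
\[ \frac{\rho}{C}\leq R\leq C\rho, \qquad \frac{M}{T}\geq\frac{\rho^{2L}}{C}, \qquad \frac{M}{IR^{2L}}\leq C . \]
Since $|x|\leq R$, we conclude that $D$ has the sign of $\sigma B$ on all of $[0,T]$ whenever
\begin{equation} \label{eqstar}
\sigma K(x)+\frac{\rho^{2L}}{C}>(1-\sigma)\,C\,x^{2L} \qquad \mbox{for all } |x|\leq C\rho .
\end{equation}

{\em Step 2: choosing the polynomial.} In this step (\ref{eqstar}) is only an inequality between polynomials, and $\rho$ need not be small. Put $\sigma_j=(-1)^{L-j}$. We construct $k(x)=\sum_{j=J}^{L-1}b_jx^{2j}$ and positive numbers $\rho_J,\dots,\rho_L$, with $C^2\rho_j<\rho_{j+1}$, such that (\ref{eqstar}) holds for $(K,\sigma,\rho)=(k,\sigma_j,\rho_j)$, $j=J,\dots,L$.

We use descending induction on $J$. For $J=L$ take $k=0$ and $\rho_L=1$; then (\ref{eqstar}) reads $1/C>0$. To pass from $J+1$ to $J$, add to $k$ a term $b_Jx^{2J}$, where $b_J$ has the sign $\sigma_J$. If $|b_J|$ is small, the inequalities already obtained persist, because they are strict and concern compact intervals. Since $J<L$, the new polynomial satisfies
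\[ \sigma_Jk(x)=x^{2J}\big(|b_J|+\mathcal{O}(x^2)\big)\geq2Cx^{2L} \]
near $x=0$. So any sufficiently small $\rho_J$ completes the induction.

{\em Step 3: rescaling.} The family (\ref{eqpert}) is even in $\varepsilon$, and it equals $\mathcal{X}_0+K(x)E$ with $K(x)=\varepsilon^{2L}k(x/\varepsilon)$. Let $\varepsilon>0$ be small. By homogeneity, (\ref{eqstar}) holds for $(K,\sigma_j,\varepsilon\rho_j)$, $j=J,\dots,L$. The $L-J+1$ curves $r=R_{\sigma_j,\varepsilon\rho_j}(\theta)$ lie in $0<r\leq C\varepsilon$, and they are nested because $C\rho_j<\rho_{j+1}/C$. By Step 1, the sign of $D$ alternates from each curve to the next. Lemma \ref{lemtrap} gives a limit cycle of (\ref{eqG}) in each of the $L-J$ annuli which they bound. \bbox

\subsection*{Proof of Theorems \ref{thdeg} and \ref{thnil}.}

Suppose that $p_0$ is a focus. By Lemmas \ref{lemmult} and \ref{lemup}, $m\geq1$ and $m+\delta$ is odd. For $\delta=d-1$ this says that $m$ is odd, and for $\delta=n-1$ it says that $m+n$ is even. In every other case $p_0$ is a center. This proves (i), and the assertions on $m$ in (ii), in both theorems.

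Lemma \ref{lemlow} with $J=0$ gives $\Cycl(\mathcal{X}_\varepsilon,p_0)\geq L$. Here $L=(m+d)/2-1$ for (\ref{eqdeg}) and $L=(m+n)/2-1$ for (\ref{eqnil2}). Systems (\ref{eqnil}) and (\ref{eqnil2}) have the same cyclicity, since they differ by an analytic change of coordinates. This gives the lower bound in (ii) of both theorems.

Now take $J=\lceil\delta/2\rceil$, which is at most $L$. The components of $x^{2j}E$ have weights $2j+1$ and $2j+n$, so (\ref{eqpert}) is admissible. It has at least
\[ L-\lceil\delta/2\rceil=\lfloor(2L-\delta)/2\rfloor=\lfloor(m-1)/2\rfloor \]
limit cycles which shrink to $p_0$. By Lemma \ref{lemup} no admissible perturbation has more. This proves Theorem \ref{thdeg}(ii.2) and Theorem \ref{thnil}(iii).

Finally, let $d=1$. The linear part of (\ref{eqdeg}) has no real eigenvector, so it is invertible. By the implicit function theorem, any perturbation has a singular point $p(\varepsilon)$, analytic in $\varepsilon$, with $p(0)=p_0$. Translating $p(\varepsilon)$ to the origin makes the perturbation admissible and does not change the number of cycles which shrink to $p_0$. Hence (ii.1) follows from (ii.2). \bbox

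\begin{thebibliography}{99}

\bibitem{Andreev} {\sc A.F. Andreev}, {\it Investigation of the behaviour of the integral curves of a system of two differential equations in the neighbourhood of a singular point}, Amer. Math. Soc. Transl. (2) {\bf 8} (1958), 183--207.

\bibitem{Andronov} {\sc A.A. Andronov, E.A. Leontovich, I.I. Gordon and A.G. Maier}, {\it Theory of bifurcations of dynamic systems on a plane}, Wiley, New York, 1973.

\bibitem{EncPer} {\sc A. Enciso and D. Peralta-Salas}, {\it Existence and vanishing set of inverse integrating factors for analytic vector fields}, Bull. London Math. Soc. {\bf 41} (2009), 1112--1124.

\bibitem{GGG10} {\sc I.A. Garc\'{\i}a, H. Giacomini and M. Grau}, {\it The inverse integrating factor and the Poincar\'e map}, Trans. Amer. Math. Soc. {\bf 362} (2010), 3591--3612; arXiv:0710.3238.

\bibitem{GGG11} {\sc I.A. Garc\'{\i}a, H. Giacomini and M. Grau}, {\it Generalized Hopf bifurcation for planar vector fields via the inverse integrating factor}, J. Dynam. Differential Equations {\bf 23} (2011), 251--281; arXiv:0902.0681.

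\bibitem{GaGi24} {\sc I.A. Garc\'{\i}a and J. Gin\'e}, {\it Principal Bautin ideal of monodromic singularities with inverse integrating factors}, arXiv:2412.09205.

\bibitem{GaGi26} {\sc I.A. Garc\'{\i}a and J. Gin\'e}, {\it Stability of analytic monodromic singularities without curves of zero angular speed}, arXiv:2611.15233.

\bibitem{survey} {\sc I.A. Garc\'{\i}a and M. Grau}, {\it A survey on the inverse integrating factor}, Qual. Theory Dyn. Syst. {\bf 9} (2010), 115--166.

\bibitem{GLM} {\sc I.A. Garc\'{\i}a, J. Llibre and S. Maza}, {\it Cyclicity of a simple focus via the vanishing multiplicity of inverse integrating factors}, J. Differential Equations {\bf 255} (2013), 3880--3896.

\bibitem{GasGG} {\sc A. Gasull, H. Giacomini and M. Grau}, {\it Proving the existence of numerically detected planar limit cycles}, arXiv:1602.00113.

\bibitem{HanRom} {\sc M. Han and V.G. Romanovski}, {\it Limit cycle bifurcations from a nilpotent focus or center of planar systems}, arXiv:1109.6473.

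\bibitem{Liapunov} {\sc A.M. Liapunov}, {\it Stability of motion}, Academic Press, New York, 1966.

\end{thebibliography}

\end{document}
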